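\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\hol}[1]{\Holant({\neq_2}\mid #1)}
\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\leT}{\le_{\mathrm T}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof Of The Dichotomy For The Six-Vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cai, Fu and Xia determined, for all complex algebraic weights, whether the
partition function of the six-vertex model is computable in polynomial time or
is \#P-hard. We give a short proof of their theorem. The only complexity result
it assumes is the dichotomy for Boolean \#CSP.
\end{abstract}
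\end{frontmatter}

\section{Introduction}

The classification of counting problems is cumulative. A theorem about a broad
class usually rests on earlier theorems about constraint functions of small
arity, so it is worth having proofs of those base cases that are easy to check.
For Holant problems, one such base case comes from statistical mechanics.

The \emph{six-vertex model} originates in Pauling's description of
ice~\cite{Pauling}, whose square lattice version was solved by
Lieb~\cite{Lieb}. A state is an orientation of a 4-regular graph with two edges
entering each vertex. A vertex then sees one of six patterns, and each pattern
carries a weight. The partition function adds up, over all states, the product
of the vertex weights.

Cai, Fu and Xia~\cite{CFX} classified the complexity of this sum for every
choice of the six weights. Their proof calls on three earlier results: the
\#CSP dichotomy~\cite{CLX14}, a hardness theorem for redundant
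signatures~\cite{CGW}, and an algorithm from the Holant$^*$
dichotomy~\cite{CLX11}. Its central step is an interpolation governed by the
lattice of multiplicative relations among certain eigenvalues. That step
branches on the rank of the lattice, and then on the signs and sizes of the
coordinates of a generator.

The theorem has since been extended to planar graphs~\cite{CFSplanar}, and it is
an input to the classifications in~\cite{CF,MWX,GST}. Recent preprints classify
all complex Boolean Holant problems~\cite{LMW} and, by invariant theory, Holant
problems on every finite domain~\cite{Liu,Zhou}. These are much longer
arguments, and we know of no earlier simplification of the six-vertex proof
itself.

In this paper we prove the full theorem from the \#CSP dichotomy alone. The main
point is that \emph{every} model with six nonzero weights can simulate
$\neq_4$, the {\sc Disequality} of arity four. With $\neq_4$ it expresses a
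\#CSP constraint whose support has size six. Such a constraint is \#P-hard
because six is not a power of two. Since the eigenvalues of $\neq_4$ are $0$
and $1$, interpolation only has to keep some eigenvalues and discard the others.
Comparing absolute values is enough for that, and multiplicative relations play
no role.

The new step is this construction of $\neq_4$ (Lemma~\ref{lem:twins}). It
replaces both the lattice analysis and the theorem on redundant signatures. The
ingredients around it have precedents. From~\cite{CFX} we take the division by
zero pattern, the products of a signature with its transpose, the
diagonalization of 3-twin signatures, and the use of two non-orthogonal vectors
in the plane. Lemma~\ref{lem:encode} is due to~\cite{CFX} for binary constraints
and to Cai, Fu and Shao~\cite[Theorem~6.1]{CFS} in general. The idea of using
$\neq_4$ and two copies of a signature to exploit a non-affine support is
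from~\cite[Section~5]{CFS}, where arrow reversal symmetry is assumed.
Lemma~\ref{lem:select} is a standard interpolation in the manner of Dyer and
Greenhill~\cite{DG}; far more general versions appear in~\cite{Liu,Zhou}.
Lemma~\ref{lem:easy} spells out the special case of~\cite{CLX11} that is needed.

\section{Preliminaries and notations}

A \emph{signature} of arity $k$ is a function $\{0,1\}^k\to\mathbb C$, and its
\emph{support} is the set where it does not vanish. As in~\cite{CFX}, values are
algebraic numbers, graphs may have loops and parallel edges, and reductions are
polynomial-time Turing reductions. A bar over a bit or a string denotes its
complement.

An instance of $\hol{\mathcal F}$ is a graph with a signature from $\mathcal F$
at each vertex. The inputs of that signature are identified with the edge ends
at the vertex. An \emph{orientation} gives opposite bits to the two ends of
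every edge, with $1$ at the tail. The Holant value is the sum, over all
orientations, of the product of the values at the vertices. Thus two inputs
\emph{joined} by an edge always read opposite bits.

An instance of $\CSP(\mathcal F)$ is a product of functions from $\mathcal F$
applied to Boolean variables, and its value is the sum of this product over all
assignments. Let $\mathscr P$ consist of the products of unary functions, binary
equalities and binary disequalities $\neq_2$. Let $\mathscr A$ consist of the
functions $\lambda\,\chi\,\mathfrak i^{L_1+\dots+L_n}$, where $\lambda$ is a
constant, $\chi$ is the indicator of an affine subspace over $\mathbb F_2$,
$\mathfrak i^2=-1$, and the $L_j$ are affine forms over $\mathbb F_2$ read as
integers $0$ or $1$. Each class contains $\neq_2$ and is closed under products.
A nonzero member of either class has an affine support, whose size is therefore
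a power of two.

\begin{theorem}[{\cite[Theorem~3.1]{CLX14}}]\label{thm:csp}
For a finite set $\mathcal F$ of signatures, $\CSP(\mathcal F)$ has a
polynomial-time algorithm if $\mathcal F\subseteq\mathscr A$ or
$\mathcal F\subseteq\mathscr P$, and is \#P-hard otherwise.
\end{theorem}

A \emph{six-vertex signature} $f=(a,x;\,b,y;\,c,z)$ has the values
\[
\begin{array}{c|cc|cc|cc}
x_1x_2x_3x_4&0011&1100&0110&1001&0101&1010\\ \hline
f&a&x&b&y&c&z
\end{array}
\]
and vanishes elsewhere. Its \emph{pairs} are $(a,x)$, $(b,y)$ and $(c,z)$, and a
\emph{zero pair} is one equal to $(0,0)$. We identify $f$ with the matrix that
has $f(x_1,x_2,\overline{y}_1,\overline{y}_2)$ in row $x_1x_2$ and column
$y_1y_2$. This matrix is block diagonal:
\[
f=\diag(a,B,x),\qquad B=\begin{bmatrix}b&c\\ z&y\end{bmatrix}.
\]
Joining inputs $3,4$ of $f$ to inputs $1,2$ of $g$ gives the matrix product
$fg$. The effect of permuting inputs can be read from the table:
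\begin{itemize}
\item the permutations of inputs $2,3,4$ put the three pairs in any order;
\item $(12)$ swaps the rows of $B$, and $(34)$ swaps its columns;
\item $(14)(23)$ turns $\diag(a,B,x)$ into $\diag(x,B^{\tt T},a)$.
\end{itemize}

Given $f$, call a signature $g$ \emph{available} if
$\hol{\mathcal F\cup\{g\}}\leT\hol{\mathcal F}$ for every finite set
$\mathcal F$ containing $f$. Available signatures can be adjoined one after
another, so the signature of any gadget built from them is available. In
particular, availability is preserved by permuting inputs and by matrix
products. It is also preserved by nonzero scalar factors. If $g$ is available
and $\hol g$ is \#P-hard, then so is $\hol f$.

A \emph{3-twin} signature has equal values within each pair. We give it two
names:
\[
(\alpha,\alpha;\,\beta,\beta;\,\gamma,\gamma)
=[\alpha,\beta,\gamma]=\ev{\alpha,\ \beta+\gamma,\ \beta-\gamma}.
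\]
Square brackets list the weights, and \emph{these may be permuted freely}. Angle
brackets list the eigenvalues. The middle block always has the eigenvectors
$(1,1)$ and $(1,-1)$, so \emph{angle brackets multiply coordinatewise}. Finally,
$\neq_4$ denotes $[1,0,0]=\ev{1,0,0}$, the indicator of $\{0011,1100\}$.

\section{Main theorem}

\begin{theorem}[Cai, Fu and Xia~\cite{CFX}]\label{thm:main}
Let $f=(a,x;\,b,y;\,c,z)$. The problem $\hol f$ has a polynomial-time algorithm
if
\begin{itemize}
\item $f\in\mathscr P$, or
\item $f\in\mathscr A$, or
\item every pair contains a zero, that is, $ax=by=cz=0$.
\end{itemize}
For every other $f$ it is \#P-hard.
\end{theorem}

An instance of $\hol f$ is an instance of $\CSP(\{f,\neq_2\})$ with one variable
for each edge end. So Theorem~\ref{thm:csp} supplies the algorithm when
$f\in\mathscr A\cup\mathscr P$. The rest of the proof has four cases, one per
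section.
\begin{enumerate}
\item Some pair is a zero pair. The problem is \#P-hard if
$f\notin\mathscr A\cup\mathscr P$.
\item No value is zero. We construct $\neq_4$ and deduce \#P-hardness.
\item One or two values are zero, with no zero pair. Hardness follows from
Case~2.
\item Every pair contains a zero. We give a direct algorithm.
\end{enumerate}
The list is exhaustive, because three zeros either include a zero pair or meet
all three pairs.

\section{Case 1: A zero pair}

For a signature $h$ of arity $k$, define $\widehat h$ of arity $2k$ by
\[
\widehat h(t_1,\overline t_1,\dots,t_k,\overline t_k)=h(t_1,\dots,t_k),
\]
with $\widehat h=0$ on all strings not of this form.

\begin{lemma}\label{lem:encode}
If $h\notin\mathscr A\cup\mathscr P$, then $\hol{\widehat h}$ is \#P-hard.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:csp} it is enough to reduce from $\CSP(h)$. Replace each
constraint by a vertex labeled $\widehat h$, so that each occurrence of a
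variable has two inputs. Order the occurrences of each variable cyclically, and
join the second input of each occurrence to the first input of the next. In a
nonzero term, both the signature and the edge negate the bit. Hence all first
inputs belonging to one variable agree, and their common bit is the value of
that variable. The two instances therefore have the same value, up to a factor
$2$ for each unused variable.
\end{proof}

\begin{lemma}\label{lem:zeropair}
If $f$ has a zero pair and $f\notin\mathscr A\cup\mathscr P$, then $\hol f$ is
\#P-hard.
\end{lemma}

\begin{proof}
Reorder the pairs so that $a=x=0$. Then $f=\widehat h$ for a binary $h$. As $f$
is the product of $h$ and two disequalities, $h\notin\mathscr A\cup\mathscr P$.
Apply Lemma~\ref{lem:encode}.
\end{proof}

\section{Case 2: Six nonzero values}

We begin with the one interpolation used in the paper. We then obtain $\neq_4$
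from a suitable 3-twin signature, and show that $f$ always provides such a
signature.

\begin{lemma}\label{lem:select}
Let $g=\ev{\lambda_1,\lambda_2,\lambda_3}$ be nonzero and available. Among its
nonzero entries, select all of them, or those of largest absolute value, or
those of smallest absolute value. Replacing the selected entries by $1$ and all
other entries by $0$ gives an available signature.
\end{lemma}

\begin{proof}
Let $S$ be the set of selected positions, and put $e_1=\ev{1,0,0}$,
$e_2=\ev{0,1,0}$, $e_3=\ev{0,0,1}$. Consider an instance in which $m$ vertices
carry the new signature $\sum_{i\in S}e_i$. For
$I=(i_1,\dots,i_m)\in\{1,2,3\}^m$, let $Z_I$ be the Holant value when these
vertices carry $e_{i_1},\dots,e_{i_m}$ instead, and let
$\lambda_I=\lambda_{i_1}\cdots\lambda_{i_m}$. We must compute
$\sum_{I\in S^m}Z_I$.

The set $\Lambda$ of nonzero values of $\lambda_I$ has at most $(m+1)^2$
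elements. For $k\ge1$, placing the chain $g^k=\sum_i\lambda_i^ke_i$ at all $m$
vertices gives the Holant value
\[
\sum_{\mu\in\Lambda}\mu^kC_\mu,\qquad\text{where }
C_\mu=\sum_{I:\,\lambda_I=\mu}Z_I .
\]
The queries $k=1,\dots,|\Lambda|$ form a nonsingular Vandermonde system over a
fixed number field. So we find every $C_\mu$ in polynomial time.

Whether $I\in S^m$ depends only on $\lambda_I$. Under the first rule the
condition is $\lambda_I\ne0$. Under the other two it is $|\lambda_I|=\rho^m$,
where $\rho$ is the selected absolute value. Hence the required value is the sum
of $C_\mu$ over the distinct products $\mu$ of $m$ selected entries.
\end{proof}

We write $\xrightarrow{\rm all}$ and $\xrightarrow{\min}$ for the first and
third rules. We write $\sim$ for a permutation of the weights together with a
nonzero scalar factor.

\begin{lemma}\label{lem:twins}
If $[\alpha,\beta,\gamma]=\ev{\alpha,u,v}$ is available, $\alpha\ne0$ and
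$|u|\ne|v|$, then $\neq_4$ is available.
\end{lemma}

\begin{proof}
If $v=0$, selecting all nonzero entries gives $\ev{1,1,0}$. If $v\ne0$, select
the largest entries when $|u|<|v|$ and the smallest when $|u|>|v|$, so that $u$
is discarded. We obtain either $\ev{1,0,0}$, which is $\neq_4$, or one of the
following three signatures.

\medskip\noindent
(i) $\ev{1,1,0}$. We have $\ev{1,1,0}\sim[2,1,1]\sim[1,2,1]=\ev{1,3,1}$, and
\[
\ev{1,1,0}\,\ev{1,3,1}=\ev{1,3,0}\xrightarrow{\min}\ev{1,0,0}.
\]

\noindent
(ii) $\ev{1,0,1}$. This leads to (i), since
\[
\ev{1,0,1}\sim[2,1,-1]\sim[1,2,-1]=\ev{1,1,3}\xrightarrow{\min}\ev{1,1,0}.
\]

\noindent
(iii) $\ev{0,0,1}$. We have $\ev{0,0,1}\sim[0,1,-1]\sim[-1,1,0]=\ev{-1,1,1}$.
Multiplication by this signature negates the first weight, so by permuting we
can negate any weight. Now consider
\[
p=\alpha^2+\beta^2-\gamma^2,\qquad q=\alpha^2-\beta^2+\gamma^2,\qquad
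-\alpha^2+\beta^2+\gamma^2 .
\]
Their pairwise sums are $2\alpha^2$, $2\beta^2$ and $2\gamma^2$. These sums are
nonzero, because $|u|\neq|v|$ forces $\beta\gamma\ne0$. So at most one of the
three numbers vanishes, and after permuting the weights we may assume $pq\ne0$.
Then
\begin{align*}
[\alpha,\beta,\gamma]\,[\alpha,\beta,-\gamma]
&=[\alpha^2,\beta^2-\gamma^2,0]\sim[0,\alpha^2,\beta^2-\gamma^2]\\
&=\ev{0,p,q}\xrightarrow{\rm all}\ev{0,1,1}=[0,1,0]\sim[1,0,0].\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:full}
If $axbycz\ne0$, then $\hol f$ is \#P-hard.
\end{lemma}

\begin{proof}
View $ax$, $by$ and $cz$ as nonzero vectors in the real plane. If each were
orthogonal to the sum of the other two, all three pairwise inner products would
vanish, which is impossible in a plane. So we may order the pairs so that $r=ax$
and $s=by+cz$ are not orthogonal. This means $|r+s|\ne|r-s|$.

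Transpose $B$, swap the rows of the result, and multiply $f$ by this permuted
copy:
\[
\diag\Bigl(a,\begin{bmatrix}b&c\\ z&y\end{bmatrix},x\Bigr)
\diag\Bigl(x,\begin{bmatrix}c&y\\ b&z\end{bmatrix},a\Bigr)
=(r,r;\,2bc,2yz;\,s,s).
\]
Reorder the pairs as $(2bc,2yz;\,r,r;\,s,s)$ and apply the same operation to
this signature. The result is
\[
[4bcyz,\ 2rs,\ r^2+s^2]\sim[4bcyz,\ r^2+s^2,\ 2rs]
=\ev{4bcyz,\ (r+s)^2,\ (r-s)^2}.
\]
By Lemma~\ref{lem:twins}, $\neq_4$ is available.

Take two copies of $f$ and four copies of $\neq_4$. In a nonzero term, the $i$th
copy of $\neq_4$ reads $(t_i,t_i,\overline t_i,\overline t_i)$ for some bit
$t_i$. Leave its first and third inputs dangling. Join its fourth input to input
$i$ of one copy of $f$, and its second input to input $i$ of the other copy. The
two copies of $f$ read $\mathbf t=t_1t_2t_3t_4$ and $\overline{\mathbf t}$, so
this gadget has the signature $\widehat h$, where
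\[
h(\mathbf t)=f(\mathbf t)\,f(\overline{\mathbf t}).
\]
The support of $h$ has six elements. Hence $h\notin\mathscr A\cup\mathscr P$,
and Lemma~\ref{lem:encode} applies.
\end{proof}

\section{Case 3: One or two zeros, and no zero pair}

\begin{lemma}\label{lem:fill}
If one or two of the six values of $f$ are zero and $f$ has no zero pair, then
$\hol f$ is \#P-hard.
\end{lemma}

\begin{proof}
Order the pairs so that $ax\ne0$. Let $\mathcal B$ be the set of $2\times2$
matrices $B'$ such that $\diag(a',B',x')$ is available for some nonzero $a',x'$.
This set contains $B$. It is closed under products, transposition, row and
column swaps, and nonzero scalar factors. By Lemma~\ref{lem:full}, it suffices
to find a member with no zero entry.

The matrix $B$ has a zero entry, but neither of its two diagonals is entirely
zero. By swaps, and a transposition if necessary, we bring it to the form
$L=\left[\begin{smallmatrix}p&0\\ q&r\end{smallmatrix}\right]$ with $pq\ne0$.
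Then $\mathcal B$ contains
\[
LL^{\tt T}=\begin{bmatrix}p^2&pq\\ pq&q^2+r^2\end{bmatrix},
\]
and we are done unless $q^2+r^2=0$. In that event, swap the rows and divide by
$pq$ to get $U=\left[\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\right]$ with
$t=p/q\ne0$. The matrix
\[
U^k(U^k)^{\tt T}=\begin{bmatrix}1&kt\\ kt&1+k^2t^2\end{bmatrix}\in\mathcal B
\]
has no zero entry for at least one of $k=1,2$.
\end{proof}

\section{Case 4: A zero in every pair}

\begin{lemma}\label{lem:easy}
If $ax=by=cz=0$, then $\hol f$ has a polynomial-time algorithm.
\end{lemma}

\begin{proof}
Read the strings in the support of $f$ as edges of the complete graph on
$\{1,2,3,4\}$. No two are disjoint, so they lie in a star or in a triangle.
Complementing all inputs of $f$ exchanges stars and triangles. It also preserves
the Holant value, since it amounts to reversing every orientation. So we may
assume that the support lies in $\{1100,1010,1001\}$.

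In a nonzero term, the edge at the first input of each vertex points away from
that vertex. If some edge joins two first inputs, the Holant value is $0$.
Otherwise fix these forced directions and delete the forced edges. What remains
must be oriented with exactly one edge leaving each vertex.

A connected component of the remaining graph has such an orientation only if it
has as many edges as vertices. If some component fails this test, the Holant
value is $0$. Otherwise each component has a unique cycle, possibly a loop or
two parallel edges. Removing leaves one at a time shows that all other edges
must point toward the cycle, and the cycle itself can be directed in exactly two
ways. The Holant value is therefore a product, over the components, of sums of
two explicit terms.
\end{proof}

Lemmas~\ref{lem:zeropair}, \ref{lem:full}, \ref{lem:fill} and~\ref{lem:easy}
settle the four cases, and Theorem~\ref{thm:main} follows.

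\end{document}
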